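# Two-sided, dimension-free bounds for the contraction of Orlicz norms and relative entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esposito and Mondelli bound the contraction of a Markov kernel by a nested norm of its densities. That bound can exceed the true coefficient by an arbitrarily large factor. We prove two-sided bounds valid for every kernel and every input law. For all the usual Young functions, indicators determine the Orlicz contraction coefficient up to an optimal logarithm. For relative entropy they determine it up to an absolute constant, and a Cheeger inequality holds near 1. We also give explicit bounds whose error is an arbitrarily small fraction of the nested norm.

## 1. Setting and previous results

Let $X\sim\mu$ and let $Y$ be the output of a Markov kernel $K$. The spaces are standard Borel and $\mu$ is not a point mass. Let $P_y$ be the law of $X$ given $Y=y$, and put
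$$Th(y)=P_y(h)-\mu(h).$$
Statements involving $g_y=dP_y/d\mu$ assume that a jointly measurable version exists. We write $a\lesssim b$ for $a\le Cb$ with $C$ absolute, and $a\asymp b$ if also $b\lesssim a$.

For a Young function $\varphi$, let $\|\cdot\|_\varphi$ be the Luxemburg norm and $\|\cdot\|^A_{\varphi^*}$ the dual Amemiya norm. Define
$$\gamma_{\varphi,\psi}=\sup\{\|Th\|_\psi:\mu(h)=0,\ \|h\|_\varphi\le1\},\qquad \gamma_\varphi=\gamma_{\varphi,\varphi},$$
$$F(c)=\sup\{D(\nu K\|\mu K):D(\nu\|\mu)\le c\},\qquad \eta=\sup_{c>0}F(c)/c,$$
where $D$ is relative entropy.

The main theorem of Esposito and Mondelli [1, Theorem 3.1] is
$$\gamma_{\varphi,\psi}\le B:=\big\|\,\|g_Y-1\|^A_{\varphi^*}\big\|_\psi .\tag{1}$$
Its forward version follows by exchanging $X$ and $Y$. They also bound $F$ and $\eta$, again treating one output symbol at a time. Let $\sigma_y^2$ be the optimal sub-Gaussian variance proxy of $g_y-1$ under $\mu$, and put $R=\mathbb E\sigma_Y^2$. Before truncation at 1, their closed-form sub-Gaussian bound on $\eta$ lies between $R$ and Raginsky's bound $2R$ [2].

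The other general results known to us are as follows.

- There are bounds that ignore $\mu$, in terms of the Dobrushin coefficient [3] or the Hellinger diameter of $K$ [4].
- If $\rho$ is the maximal correlation, then $\rho^2\le\eta\le\rho^2/\mu_{\min}$ [5, 6]; see also [7]. Lower bounds from point masses are studied in [8].
- The gap $1-\eta$ is at least a log-Sobolev constant, by a result of Miclo, but it can be arbitrarily larger [9].
- In $L_p$, testing on events loses only a logarithm [10]. For $p=2$, see also [11].
- Anderson, Bakshi and Hopkins [12] approximate $p\to q$ norms to within $\varepsilon B$ in randomized polynomial time, when $p/(p-1)\le q$ and both numbers are even integers.

## 2. New results

### Testing on events

For a Young function $\varphi$ that is positive on $(0,\infty)$, let $V$ be the total variation on $(0,\infty)$ of
$$\chi(t)=\frac{\varphi(t)}{t\varphi'(t)}\in(0,1],$$
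where $\varphi'$ is the right derivative. For $t^p$ we have $V=0$. For $t^p\log^a(1+t)$ with $a\ge0$, and for $e^{t^a}-1$, the function $\chi$ is monotone, so $V\le1$. For the heavy-tail function $t\log^{3/2}(e+t)$ of [1], $\chi$ has one turning point, so $V\le2$.

Let $\beta_n$ be the supremum of $\|Th\|_\varphi/\|h\|_\varphi$ over $h\ge0$ taking at most $n$ nonzero values. Thus $\beta_1$ tests only indicators.

**Theorem 1.** For every $\mu$, $K$ and $n\ge1$,
$$\tfrac12\beta_n\le\gamma_\varphi\le400(1+V)\max\{\beta_n,2^{-n}\}.\tag{2}$$
In particular,
$$\tfrac12\beta_1\le\gamma_\varphi\le400(1+V)\,\beta_1\log_2(4/\beta_1).\tag{3}$$
The order $\beta_1\log(1/\beta_1)$ cannot be improved uniformly in $\varphi$, even when $V=0$.

For relative entropy the logarithm disappears. Let $H$ be the binary entropy function and
$$b=\sup_{0<\mu(A)<1}\frac{I(\mathbf 1_A(X);Y)}{H(\mu(A))}.$$

**Theorem 2.** There is an absolute constant $C$ such that, for every $\mu$ and $K$,
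$$b\le\eta\le Cb,\qquad \frac{(1-b)^2}{C}\le1-\eta\le1-b.$$
The exponent 2 is optimal.

So these bounds certify strict contraction whenever it holds.

### Explicit bounds

We next strengthen (1) directly, allowing $\varphi\ne\psi$. Let $\mathcal B=\{h:\mu(h)=0,\ \|h\|_\varphi\le1\}$, and let $h_z$ maximize $\mu(hz)$ over $\mathcal B$. In $L_p$, $h_z$ is proportional to $|z-a|^{1/(p-1)}\operatorname{sgn}(z-a)$, with $a$ chosen to give mean zero. Put $e_y=(g_y-1)/\|g_y-1\|^A_{\varphi^*}$ when the denominator is finite and nonzero, and
$$\Lambda_m=\sup\{\|Th_z\|_\psi: z=\pm e_{y_1}\pm\dots\pm e_{y_m}\}.$$
On a finite output alphabet $\mathcal Y$, this is a maximum of at most $(2|\mathcal Y|)^m$ terms.

**Theorem 3.** Suppose $\varphi^*$ is finite, $\varphi^*(t)/t^r$ is nondecreasing and $\varphi^*(t)/t^s$ is nonincreasing, where $1<r\le2\le s<\infty$. Then for every Young function $\psi$ and every $m\ge1$,
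$$\Lambda_m\le\gamma_{\varphi,\psi}\le\Lambda_m+\frac{32\sqrt s}{m^{1-1/r}}\,B.$$

The proof applies to any matrix, with or without centring. It therefore also makes the guarantee of [12] deterministic and extends it to all $1<p<\infty$ and $1\le q<\infty$.

For relative entropy, let $X_1,\dots,X_m$ be independent with law $\mu$, and put
$$W_m=D\Big(\frac1m\sum_{i=1}^mK(\cdot|X_i)\,\Big\|\,\mu K\Big),\qquad U_m(c)=\inf_{t>0}\frac{mc+\log\mathbb Ee^{tW_m}}{t}.$$
As in [1], this is a one-dimensional convex problem, in the variable $1/t$. Let $\widehat F$ be the least concave majorant of $F$.

**Theorem 4.** Let $m\ge1$, $c>0$ and $0<\varepsilon\le1$.

1. $\widehat F(c)\le U_m(c)\le(1+\varepsilon)\widehat F(c)+C\varepsilon^{-3}(1+c)R/m$, with $C$ absolute.
2. $\eta\lesssim U_m(1)\lesssim\eta+R/m$.
3. If the alphabets are finite and $g_y(x)\le M$, a randomized algorithm approximates $\eta$ within an absolute constant factor, with probability $0.99$, in $|\mathcal Y|\,\mu_{\min}^{-O(M)}$ real operations.

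The absolute constants are large and not optimized. On small examples, the bounds of [1] can be numerically smaller than those of Theorems 1 and 2. Theorems 3 and 4(1) converge to $\gamma_{\varphi,\psi}$ and $\widehat F$ whenever $B$ and $R$, respectively, are finite.

**Example.** Let $X,S$ be independent and uniform on $\mathbb F_2^d$, and let $Y=(S,\langle S,X\rangle)$. For $S\ne0$, the function $g_Y-1$ is a fair sign. Hence $R=1-2^{-d}$, and $B\ge1-2^{-d}$ for every $\varphi=\psi$. Any two inputs form an erasure channel, so the best bound on $\eta$ that ignores $\mu$ is $1/2$. Also $\rho^2/\mu_{\min}=1$.

Write $\mu_A=\mu(\cdot|A)$. Parseval's identity gives
$$D(\mu_AK\|\mu K)\le\|T\mathbf 1_A\|_2^2/\mu(A)^2\le1/|A|.$$
Inequality (7) below then gives $\eta\lesssim1/d$, and singletons show that $\eta\asymp1/d$. For $\varphi(t)=t\log^{3/2}(e+t)$, the same $L_2$ estimate gives $\beta_1\lesssim d^{-3/2}$, so $\gamma_\varphi\lesssim d^{-3/2}\log(2d)$.

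## 3. Proof of Theorem 1

Since $T$ kills constants and $\|h-\mu(h)\|_\varphi\le2\|h\|_\varphi$, we have $\beta_n\le2\gamma_\varphi\le2$. The triangle inequality gives $\beta_n\le n\beta_1$. So (3) follows from (2) with $n=\lfloor\log_2(4/\beta_1)\rfloor$, or with $n\to\infty$ if $\beta_1=0$.

Assume $V<\infty$ and put $\lambda=\max\{2e\beta_n,2^{-n}\}$. We will show that every simple $h\ge0$ with $\mu(\varphi(2h))\le1$ satisfies
$$\mathbb E\varphi(Z)\le2+3V,\qquad Z=\frac{|Th(Y)|}{6\lambda}.\tag{4}$$
By convexity, this gives $\|Th\|_\varphi\le36(1+V)\lambda\|h\|_\varphi$ for simple $h\ge0$. Monotone approximation and Fatou's lemma extend it to all $h\ge0$. Signed functions cost another factor 2, and $144e<400$.

**Step 1: blocks.** We use a discretization in the style of Oskolkov and Janson [13]. The slope $\sigma(t)=\varphi(t)/t$ is nondecreasing. Consider the positive values that $h$ takes with positive probability. Let $t_1$ be the largest. Let $t_{j+1}$ be the largest such value $t$ with
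$$t\le t_j/2\quad\text{and}\quad\sigma(t)\le\sigma(t_j)/2.$$
When there is none, put $t_{j+1}=0$ and stop.

Set $h_j=h\mathbf 1\{t_{j+1}<h\le t_j\}$. A nonzero value $t$ of $h_j$ satisfies $t>t_j/2$ or $\sigma(t)>\sigma(t_j)/2$. In both cases $\sigma(t_j)\le2\sigma(2t)$. Therefore
$$w:=\sum_j\sigma(t_j)h_j\le\varphi(2h),\qquad\mu(w)\le1.$$

Split the indices into consecutive blocks $I_1,\dots,I_N$ of length $n$, the last possibly shorter. Put
$$h^{(i)}=\sum_{j\in I_i}h_j,\qquad w_i=\sum_{j\in I_i}\sigma(t_j)\mu(h_j),\qquad a_i=\max_{j\in I_i}t_j.$$
Let $a_0=\infty$, $a_i=0$ for $i>N$, and $h^{(i)}=0$ for $i\notin\{1,\dots,N\}$. The window $\mathcal W_i=(a_{i+2},a_{i-1}]\cap\mathbb R$ contains $t_j$ for every $j\in I_i$. Each point lies in at most three windows.

**Step 2: only three blocks matter at each output.** Fix $y$ with $Z>0$, and choose $k$ with $a_{k+1}<Z\le a_k$. The function $\sum_{i\ge k+2}h^{(i)}$ takes values in $[0,2^{-n}Z]$. It therefore contributes at most $\lambda Z$ to $|Th(y)|=6\lambda Z$.

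Suppose $|Th^{(i)}(y)|<\lambda Z$ for $i=k-1,k,k+1$. Then $h^+=\sum_{i\le k-2}h^{(i)}$ satisfies $|Th^+(y)|\ge2\lambda Z$. Every index $j$ occurring in $h^+$ has $\sigma(t_j)\ge2^n\sigma(a_k)\ge\sigma(Z)/\lambda$. Hence
$$\frac{P_y(w)+\mu(w)}2\ge\frac{\sigma(Z)}{2\lambda}|Th^+(y)|\ge\varphi(Z).$$
With $E_i=\{Z\in\mathcal W_i,\ \lambda Z\le|Th^{(i)}|\}$, it follows that
$$\mathbb E\varphi(Z)\le1+\sum_{i=1}^N\mathbb E[\varphi(Z);E_i].\tag{5}$$

**Step 3: rescaling each block.** Here $V$ plays a role similar to Kalton's elasticity condition [14]. The function $v\mapsto\log\varphi^{-1}(e^v)$ is locally Lipschitz, with right derivative $\tilde\chi(v)=\chi(\varphi^{-1}(e^v))$. Let $\Delta$ be the total variation measure of $\tilde\chi$, which has mass $V$. For $d\ge0$ define
$$\Gamma_d(t)=\frac{\varphi^{-1}(e^d\varphi(t))}{t},\qquad O_i(d)=\int_0^d\Delta\big(v+\log\varphi(\mathcal W_i)\big)\,dv.$$
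Since $\log\Gamma_d(t)=\int_0^d\tilde\chi(v+\log\varphi(t))\,dv$, the oscillation of $\log\Gamma_d$ on $\mathcal W_i$ is at most $O_i(d)$. Each $O_i$ is continuous and nondecreasing, and $\sum_iO_i(d)\le3Vd$.

Let $d_i$ be the largest $d\in[0,\log(1/w_i)]$ with $O_i(d)\le1$. Either $e^{-d_i}=w_i$ or $O_i(d_i)=1$. Therefore
$$\sum_ie^{-d_i}\le\sum_iw_i+\int_0^\infty\sum_iO_i(v)e^{-v}\,dv\le1+3V.\tag{6}$$

Fix $i$ and let $\Gamma=\inf_{\mathcal W_i}\Gamma_{d_i}$. Then
$$\varphi(\Gamma t)\le e^{d_i}\varphi(t)\le\varphi(e\Gamma t)\qquad(t\in\mathcal W_i).$$
For $0<u<1$, the function $f_u=\sum_{j\in I_i}t_j\mathbf 1\{h_j>ut_j\}$ has at most $n$ nonzero values. Moreover,
$$\int_0^1f_u\,du=h^{(i)},\qquad\int_0^1\mu(\varphi(\Gamma f_u))\,du\le e^{d_i}w_i\le1.$$
Using $\|f\|_\varphi\le1+\mu(\varphi(|f|))$, we obtain $\Gamma\|Th^{(i)}\|_\varphi\le2\beta_n\le\lambda/e$. Consequently,
$$\mathbb E[\varphi(Z);E_i]\le e^{-d_i}\,\mathbb E\varphi\big(e\Gamma|Th^{(i)}|/\lambda\big)\le e^{-d_i}.$$
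Together with (5) and (6), this proves (4).

**Sharpness.** Take $\varphi(t)=t^p$ with $p\ge2$. On $\{0,\dots,N\}$, let $\mu(j)=2^{-jp}$ for $j\ge1$, with the remaining mass at 0. Let $Y$ be binary, with $\mathbb P(Y=1)=2^{-Np}$, $P_1(j)=2^{-j}$ for $j\ge1$, and $P_1(0)=2^{-N}$. This defines a joint law because $2^{-Np}P_1\le\mu$. As $p\to\infty$,
$$\|h\|_p\to\max_j2^{-j}|h(j)|,\qquad\|Th\|_p\to2^{-N}\Big|\sum_{j\ge1}2^{-j}(h(j)-h(0))\Big|.$$
So $\beta_1\le2^{1-N}$ for large $p$, whereas $h(j)=2^j\mathbf 1\{j\ge1\}$ gives $\gamma_\varphi\gtrsim N2^{-N}$. ∎

## 4. Proof of Theorem 2

For $p=\mu(A)$,
$$I(\mathbf 1_A(X);Y)=pD(\mu_AK\|\mu K)+(1-p)D(\mu_{A^c}K\|\mu K)\le\eta H(p).$$
Hence $b\le\eta$. Since $H(p)\le2p\log(1/p)$ for $p\le1/2$, the same identity shows that
$$\zeta:=\sup_{0<\mu(A)\le1/2}\frac{D(\mu_AK\|\mu K)}{\log(1/\mu(A))}\le2b.$$
For the linear bound it thus suffices to prove
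$$\eta\lesssim\zeta.\tag{7}$$

### 4.1 Preliminaries

Put $\Theta(t)=t\log t-t+1$ and $\Phi(u)=\Theta(1+u)=\int_0^u\log(1+v)\,dv$. For $t,u\ge0$, elementary calculus gives
$$\Phi(|t-1|)\le\Theta(t)\le3\Phi(|t-1|),\qquad\tfrac12u\log(1+u)\le\Phi(u)\le u\log(1+u),$$
$$\frac{u^2}{2(1+u)}\le\Phi(u)\le\frac{u^2}2,\qquad\Phi(u)\ge\tfrac13\min(u,u^2).$$
Also $\Phi(au)\le a^2\Phi(u)$ for $a\ge1$, so $\Phi(u+v)\le2\Phi(u)+2\Phi(v)$.

Fix $f=d\nu/d\mu$ with $D(\nu\|\mu)<\infty$, and let $\theta$ be a median of $f$ under $\mu$. Then $\theta\le2$. Since a median minimizes the mean absolute deviation,
$$|1-\theta|\le\mu|f-\theta|\le\min\{1,\mu|f-1|\}.$$
Put $S=\mu(\Phi(|f-\theta|))$. By Jensen's inequality, $\Phi(|1-\theta|)$ is at most both $S$ and $\mu(\Phi(|f-1|))$. These two quantities are therefore within a factor 4 of each other, and
$$S\asymp D(\nu\|\mu).\tag{8}$$
In the integrals below we omit levels whose events are $\mu$-null.

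### 4.2 The linear bound

Let $h$ be $(f-\theta)_+$ or $(\theta-f)_+$. Then $\mu(h>0)\le1/2$ and $\mu(h)\le1$. Since $D(\nu K\|\mu K)\le3\mathbb E\Phi(|Tf|)$, by (8) it suffices to show
$$\mathbb E\Phi(|Th|)\lesssim\zeta\,\mu(\Phi(h)).\tag{9}$$

Put $p_t=\mu(h>t)$, $L_t=\log(1/p_t)$ and $u_t=|P_Y(h>t)/p_t-1|$. Then $u_t\le1/p_t-1$, and the definition of $\zeta$ gives
$$\mathbb E\Phi(u_t)\le\zeta L_t,\qquad\mathbb E[u_t\log(1+u_t)]\le2\zeta L_t.\tag{10}$$
The layer-cake formula gives
$$\mu(\Phi(h))=\int_0^\infty p_t\log(1+t)\,dt,\qquad|Th|\le\int_0^\infty p_tu_t\,dt.$$
We split the last integral into three parts.

**Part $J_1$: $t<1$ and $1+u_t>p_t^{-1/2}$.** Let $Q_t\in[0,1]$ be the integrand restricted to this set. There $\log(1+u_t)>L_t/2$, so (10) gives $\mathbb EQ_t\le4\zeta p_t$. Since $\int_0^tQ_v\,dv\le t$,
$$\Phi(J_1)=\int_0^1\Phi'\Big(\int_0^tQ_v\,dv\Big)Q_t\,dt\le\int_0^1\log(1+t)\,Q_t\,dt.$$
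Hence $\mathbb E\Phi(J_1)\le4\zeta\mu(\Phi(h))$.

**Part $J_2$: $t<1$ and $1+u_t\le p_t^{-1/2}$.** Here $u_t^2\le2p_t^{-1/2}\Phi(u_t)$. So the restricted integrand has $L_2$ norm at most
$$\sqrt{2\zeta L_t}\,p_t^{3/4}\lesssim\sqrt\zeta\,p_t^{2/3}.$$
Let $v=\mu(\min(h,1)^2)\le3\mu(\Phi(h))$. For $t<1$ we have $p_t\le\min(1,v/t^2)$. Minkowski's inequality gives
$$\|J_2\|_2\lesssim\sqrt\zeta\int_0^\infty\min(1,v/t^2)^{2/3}\,dt=4\sqrt{\zeta v}.$$
Hence $\mathbb E\Phi(J_2)\lesssim\zeta\mu(\Phi(h))$.

**Part $J_3$: $t\ge1$.** For $0<\lambda\le1$, the ratio $\log(1+\lambda u)/\log(1+u)$ is nondecreasing in $u$. Indeed, $x\mapsto\log(1-\lambda+\lambda e^x)$ is convex and vanishes at 0. Bounding the ratio by its value at $u=1/p_t-1$ and using (10), we get
$$\mathbb E\Phi(\lambda u_t)\le2\zeta\lambda\log(1+\lambda/p_t).$$
Let $\omega_t=p_t+t^{-2}$, so that $\int_1^\infty\omega_t\,dt\le2$. By Jensen's inequality,
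$$\mathbb E\Phi(J_3)\le4\mathbb E\Phi(J_3/2)\le2\int_1^\infty\omega_t\,\mathbb E\Phi\Big(\frac{p_tu_t}{\omega_t}\Big)dt\le4\zeta\int_1^\infty p_t\log(1+t^2)\,dt.$$
This is at most $8\zeta\mu(\Phi(h))$.

The three estimates prove (9), and hence (7).

### 4.3 The Cheeger bound

We adapt the co-area proof of Cheeger's inequality. Assume $\delta=1-b>0$. For $x\in[0,1]$ and $a\ge0$, Fenchel's inequality gives
$$H(x)\le ax+\log(1+e^{-a})\le ax+e^{-a}.\tag{11}$$

Let $p=\mu(A)\le1/2$, $L=\log(1/p)$ and $P=P_Y(A)$. By the definition of $b$, we have $\mathbb EH(P)\ge\delta pL$. Take $a=L+\log(4/\delta)$, so that $a\le3L/\delta$ and $e^{-a}\le\delta pL/2$. Since $H(P)\le\min\{H(P),aP\}+e^{-a}$,
$$\frac{\delta p}2\le\mathbb E\min\Big\{\frac{H(P)}L,\frac{3P}\delta\Big\}.\tag{12}$$

Apply this to $A_t=\{f>t\}$ for $t>\theta$ and to $A_t=\{f\le t\}$ for $0<t<\theta$. Write $p_t=\mu(A_t)$, $L_t=\log(1/p_t)$, $\pi_t=P_Y(A_t)$ and $\tau_t=|t-\theta|$. Then
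$$S=\int_0^\infty p_t\log(1+\tau_t)\,dt.$$
Markov's inequality gives $p_t\tau_t\le1$, whence $\log(1+\tau_t)\le2L_t\min(1,\tau_t)$. Multiplying (12) by $\log(1+\tau_t)$ and integrating gives $\delta S/2\le\mathbb EJ$, where
$$J=\int_0^\infty\min\Big\{2\min(1,\tau_t)H(\pi_t),\ \frac3\delta\log(1+\tau_t)\,\pi_t\Big\}dt.$$

Fix $y$ and put $z=P_y(f)$ and $r=|z-\theta|$. If $z=0$ then $J=0$, so suppose $z>0$. Let $G=\int_0^\infty H(\pi_t)\,dt$ and
$$\ell=P_y\Big(f\log\frac fz\Big)=\int_0^zP_y(f\le t)\log\frac zt\,dt+\int_z^\infty P_y(f>t)\log\frac tz\,dt.$$
Use the symmetry of $H$ and (11) with $a=k|\log(t/z)|$, where $k>1$. Integrating gives $G\le k\ell+2z/(k-1)$. Optimizing over $k$,
$$G\le\ell+2\sqrt{2z\ell}.\tag{13}$$

We claim that
$$J\le4\min(1,r)\,G+18\ell/\delta.\tag{14}$$
This is immediate if $r\ge1$. If $r<1$, the region $\tau_t\le2r$ contributes at most $4rG$. Outside that region, $t$ lies on the same side of $z$ as of $\theta$, and $|t-z|\ge\tau_t/2$. Since $z\le3$,
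$$|\log(t/z)|\ge\log(1+|t-z|/z)\ge\log(1+\tau_t/6)\ge\tfrac16\log(1+\tau_t).$$
So the outer region contributes at most $18\ell/\delta$, which proves (14).

Now $\mathcal E:=\mathbb E\ell=D(\nu\|\mu)-D(\nu K\|\mu K)$. Since $z\le2+r$, we have $\min(1,r)^2z\le9\Phi(r)$. Jensen's inequality gives $\mathbb E\Phi(r)\le S$. By (13), (14) and Cauchy–Schwarz,
$$\frac{\delta S}2\le\frac{22\,\mathcal E}\delta+24\sqrt{2S\mathcal E}.$$
Hence $\mathcal E\gtrsim\delta^2S$, and (8) gives $1-\eta\gtrsim\delta^2$.

**Sharpness.** Let $X$ be uniform on $\mathbb Z_n$ with $n\ge3$, and let $Y$ be $X$ plus an independent fair bit. Every nontrivial set has at least two boundary edges, so $1-b\ge2/n$. On the other hand, $1-\eta\le1-\rho^2=\sin^2(\pi/n)$. ∎

## 5. Proof of Theorem 3

We use Maurey's empirical method, which Brandão and Harrow [15] applied to operator norms. Write $\|\cdot\|_*=\|\cdot\|^A_{\varphi^*}$. The growth conditions make $L_\varphi$ reflexive and separable. So $h_z$ exists, and $y\mapsto g_y-1$ is strongly measurable.

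**A type estimate.** Let $\|u_j\|_*\le1$ for $1\le j\le m$, so that $\mu(\varphi^*(|u_j|))\le1$. Let $\epsilon_j$ be independent fair signs and put $\lambda=4\sqrt s\,m^{1/r}$. At a point $x$ where the $u_j$ do not all vanish, put
$$a=\Big(\frac1m\sum_j|u_j|^r\Big)^{1/r},\qquad\xi=\frac{2|\sum_j\epsilon_ju_j|}{\lambda a}.$$
Khintchine's inequality gives $\|\xi\|_s\le1/2$. Therefore
$$\mathbb E\varphi^*(\xi a/2)\le\mathbb E(\xi+\xi^s)\,\varphi^*(a/2)\le\varphi^*(a/2)\le\frac1m\sum_j\varphi^*(|u_j|).$$
The last step averages the inequality $\varphi^*(t)\ge((2t/a)^r-1)\varphi^*(a/2)$ over $t=|u_j|$. Integrating over $x$ and using the definition of the Amemiya norm,
$$\mathbb E\Big\|\sum_j\epsilon_ju_j\Big\|_*\le2\lambda.\tag{15}$$

**Sampling.** Clearly $\Lambda_m\le\gamma_{\varphi,\psi}$. For the upper bound assume $B<\infty$. Fix $h\in\mathcal B$ and $v$ with $\|v\|^A_{\psi^*}\le1$. Put
$$\bar z=\mathbb E[v(Y)(g_Y-1)],\qquad B'=\mathbb E\big[|v(Y)|\,\|g_Y-1\|_*\big]\le B.$$
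Then $\mu(h'\bar z)=\mathbb E[v\,Th']$ for every $h'\in L_\varphi$. We may assume $B'>0$.

The vector $\bar z/B'$ is the mean of a random vector with values among the $\pm e_y$. Take $m$ independent copies. By symmetrization and (15), some $z=\sum_{j\le m}\pm e_{y_j}$ satisfies
$$\|B'z/m-\bar z\|_*\le\kappa:=4\lambda B/m.$$
Therefore
$$\mathbb E[v\,Th]\le\frac{B'}m\mu(hz)+\kappa\le\frac{B'}m\mu(h_zz)+\kappa\le\mathbb E[v\,Th_z]+2\kappa\le\Lambda_m+2\kappa.$$
Taking the supremum over $v$ and $h$ finishes the proof. ∎

## 6. Proof of Theorem 4

**A scalar inequality.** For $x,a\ge0$,
$$\Theta(x)\le(1+\varepsilon)\Theta(a)+C\varepsilon^{-3}(x-a)^2.\tag{16}$$
Indeed, if $x\ge1/2$, convexity gives
$$\Theta(x)-\Theta(a)\le|x-a|\,|\log x|\lesssim|x-a|\,\Theta(x)^{1/2}.$$
If $x<1/2$, the difference is nonpositive unless $a>x$. In that case,
$$\Theta(x)-\Theta(a)\le\int_x^at^{-1/2}\,dt\le2|x-a|^{1/2}\lesssim|x-a|^{1/2}\,\Theta(x)^{3/4}.$$
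By Young's inequality, both bounds are at most $\frac\varepsilon2\Theta(x)+C\varepsilon^{-3}(x-a)^2$. Rearranging gives (16).

**A change of measure.** We use the chain-rule method of Dupuis and Ellis [16]. Let $Q$ be a law of $(X_1,\dots,X_m)$ with $d:=D(Q\|\mu^{\otimes m})/m<\infty$. Let $\nu_i$ be the conditional law of $X_i$ given its predecessors. Then $\sum_i\mathbb E_QD(\nu_i\|\mu)=md$.

Apply (16) with
$$x=\frac1m\sum_ig_y(X_i),\qquad a=\frac1m\sum_i\nu_i(g_y),$$
and integrate against $\mu K(dy)$. The left side becomes $W_m$. Convexity of $\Theta$ and concavity of $\widehat F$ give $\mathbb E_Q\int\Theta(a)\,d\mu K\le\widehat F(d)$. Also, $x-a$ is an average of martingale differences. Writing $v(x')=\int(g_y(x')-1)^2\,\mu K(dy)$, we obtain
$$\mathbb E_QW_m\le(1+\varepsilon)\widehat F(d)+\frac C{\varepsilon^3m^2}\sum_i\mathbb E_Qv(X_i).\tag{17}$$

**Part 1.** If $D(\nu\|\mu)\le c$, convexity and the Donsker–Varadhan inequality give
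$$D(\nu K\|\mu K)\le\mathbb E_{\nu^{\otimes m}}W_m\le U_m(c).$$
Since $U_m$ is concave, $\widehat F\le U_m$.

For the upper bound we may assume $0<R<\infty$. When $\sigma_y>0$, sub-Gaussianity implies $\mu\big(e^{(g_y-1)^2/(4\sigma_y^2)}\big)\le\sqrt2$. Applying Donsker–Varadhan for each $y$ and integrating gives $\nu(v)\le4R(1+D(\nu\|\mu))$. So the last term of (17) is at most $\varepsilon'(1+d)$, where $\varepsilon'=4C\varepsilon^{-3}R/m$.

The function
$$\Psi(d)=(1+\varepsilon)\widehat F(d)+\varepsilon'(1+d)$$
is concave and has a supergradient $\lambda>0$ at $c$. Thus $\mathbb E_QW_m\le\Psi(c)+\lambda(d-c)$. For $t=m/\lambda$, the Gibbs variational principle gives
$$\log\mathbb Ee^{tW_m}=\sup_Q\{t\,\mathbb E_QW_m-md\}\le t\Psi(c)-mc.$$
Hence $U_m(c)\le\Psi(c)$.

**Part 2.** If $L=\log(1/\mu(A))\ge\log2$, then
$$D(\mu_AK\|\mu K)\le\widehat F(L)\le\max(1,L)\widehat F(1)\le2L\widehat F(1).$$
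So (7) gives $\eta\lesssim\widehat F(1)\le\eta$. Now apply Part 1 with $c=\varepsilon=1$.

**Part 3.** Put $q=M\log(1/\mu_{\min})\ge\log2$. For each $m\le\lceil2q\rceil$, the algorithm draws $\lceil e^{C_1q}\rceil$ independent copies of $W_m$, where $C_1$ is a large absolute constant. It returns the largest observed value of $mW_m/q$. This costs $|\mathcal Y|e^{O(q)}$ operations. If $\eta=0$ it returns 0, so assume $\eta>0$.

Since $\Theta''\ge1/M$ on $(0,M]$,
$$v(x)\le2M\,D(K(\cdot|x)\|\mu K)\le2\eta q.$$
Inequality (17) with $\varepsilon=1$ and the Gibbs principle give $\mathbb Ee^{mW_m/(2\eta)}\le e^{Cq}$. By Markov's inequality and a union bound, the output is $\lesssim\eta$ with probability at least $0.995$.

Conversely, let $A$ attain $\zeta$, and put $L=\log(1/\mu(A))\in[\log2,q]$ and $m=\lceil q/L\rceil$. All $m$ samples lie in $A$ with probability $e^{-mL}\ge e^{-2q}$. Given this event, $W_m$ has mean at least $\zeta L$, by convexity. Also $W_m\le\eta q$ always. Hence, using (7),
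$$\mathbb P(W_m\ge\zeta L/2)\ge e^{-2q}\frac{\zeta L}{2\eta q}\gtrsim\frac{e^{-2q}}q.$$
For large $C_1$, some copy achieves this with probability at least $0.995$. The output is then at least $\zeta/2\gtrsim\eta$. ∎
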